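\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}
\def\err{\mathrm{err}}
\def\deN{\delta_e^{(N)}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}

\title{Sharp error rate and critical exponent of Count-Min sketch with conservative updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fusy and Kucherov proved that, for uniformly distributed keys, Count-Min sketch with conservative updates has relative error $o(1)$ when the load $\lambda$ is below the peelability threshold $\lambda_k$ of random $k$-uniform hypergraphs. We determine the order of this error. In every hash hypergraph with bounded degrees and edge sizes, a key of peeling level $\ell$ that occurs about $N$ times is overestimated on average by $\Theta(\sqrt{N\min(\ell,N)})$. For $k\geq3$ random hash functions, the average relative error is $\Theta\big((1+N^2(\lambda_k-\lambda)_+)^{-1/4}\big)$ with high probability, uniformly in $N$ and in $\lambda$ outside the scaling window of the core. Thus the subcritical error decays exactly like $N^{-1/2}$, and its coefficient diverges at the threshold with exponent $1/4$. We also obtain the order of the error for $k=2$, and the order of the largest error over all keys.
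\end{abstract}

\section{Introduction}

\textit{Count-Min sketch} \cite{CM05} estimates how many times each key has occurred in a stream, using an array of $n$ counters that are shared between keys through $k$ hash functions. We consider the version in which all hash functions address the same array, also called a \textit{Spectral Bloom filter} \cite{CoMa03}. Under \textit{conservative update} \cite{EV02}, an arriving key raises only the lowest of its counters. This rule improves the estimates, but it makes the counters interact, and the improvement is hard to quantify.

Bianchi et al.\ \cite{BDLS12} studied the rule when a fresh random set of counters is drawn at each step, and Ben Mazziane and Marfoq \cite{BM24} gave computable upper and lower bounds for that model. Einziger and Friedman \cite{EF15} modelled the sketch by a stack of Bloom filters. Ben Mazziane, Alouf and Neglia \cite{BAN22} bounded the error in terms of key probabilities.

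The work closest to ours is that of Fusy and Kucherov \cite{FK22}. They considered $m=\lambda n$ equally likely keys, each occurring about $N$ times. Their main theorem says that a random key has relative error $o(1)$ as $n,N\to\infty$, if $\lambda$ is fixed below the peelability threshold $\lambda_k$. It was extended to mixed numbers of hash functions in \cite{FK23}. The proof gives an error $O(N^{-1/2})$ on a fixed peelable hypergraph, with an unspecified constant depending on the hypergraph, but no rate is obtained for random hypergraphs. It was left open in \cite{FK22} whether the \emph{average} error is $o(1)$. Above the threshold, a constant lower bound was proved there for $k=2$ and, for $k\geq 3$, at sufficiently large loads; it was conjectured for all $\lambda>\lambda_k$.

In this paper, we find the order of the error, with matching upper and lower bounds. It is governed by the \emph{peeling level} $\ell$ of a key, that is, the round in which parallel peeling removes it: the relative error has order $\min(1,\sqrt{\ell/N})$. For random hypergraphs with $k\geq3$, this leads to the formula
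\[
\text{average relative error}=\Theta\Big(\big(1+N^2(\lambda_k-\lambda)_+\big)^{-1/4}\Big),
\]
in which $N$ and $\lambda$ may vary with $n$. It gives the optimal rate in the theorem of \cite{FK22}, settles the question about the average, and describes the crossover between the two phases. The conjectured supercritical bound is its limiting case $\ell=\infty$.

Our upper bound turns the induction on levels of \cite{FK22} into a last-passage estimate, where the scale $\sqrt{N\ell}$ is familiar from queues in series \cite{GW91}. The main difficulty is the lower bound. An estimate is a minimum of $k$ counters, so one has to show that none of exponentially many routes through the hypergraph stays low. We use a weighted count of witnesses, in the spirit of Toom's contour argument \cite{Toom80}. Its key input is that Gaussian fluctuations, collected over many time scales, beat any exponential number of routes. We also need the levels of a random hypergraph near the threshold. The $(\lambda_k-\lambda)^{-1/2}$ bottleneck of parallel peeling was found by Jiang, Mitzenmacher and Thaler \cite{JMT14} and studied further in \cite{GM15,Gao15}. We derive the form we need by the method of Janson and Luczak \cite{JL07}.

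Sections~\ref{sec:cm} and~\ref{sec:hash} define the sketch and the associated process on a hypergraph. The results are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}.

\section{Count-Min and Conservative Update}\label{sec:cm}

The sketch consists of counters $A[1],\dots,A[n]$, initially zero, and hash functions $h_1,\dots,h_k$ with values in $[1..n]$. The estimate for a key $p$ is $\min_iA[h_i(p)]$. When $p$ arrives, regular Count-Min adds $1$ to all counters $A[h_i(p)]$. Conservative update adds $1$ only to those that equal the current estimate for $p$. Neither version ever underestimates a count.

\section{Hash hypergraphs and CU process}\label{sec:hash}

We use the framework of \cite{FK22}. The \emph{hash hypergraph} $H=(V,E)$ has a vertex for each counter and an edge $\{h_1(p),\dots,h_k(p)\}$ for each distinct key $p$. We write $m=|E|$. Random hashing is modelled by $H^k_{n,m}$, a uniformly random $k$-uniform hypergraph with $n$ vertices and $m$ edges, whose \emph{load} is $\lambda=m/n$.

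A \emph{leaf} is a vertex of degree one. Put $E_0=E$, and obtain $E_{i+1}$ from $E_i$ by deleting all edges that contain a leaf of $(V,E_i)$. The \emph{level} of an edge is
\[
\ell(e)=\sup\{i: e\in E_i\}\in\{0,1,\dots,\infty\}.
\]
The edges of infinite level form the \emph{core}. A core of linear size appears in $H^k_{n,m}$ at load $\lambda_2=1/2$ for $k=2$. For $k\geq3$ it appears at load \cite{Molloy05}
\begin{equation}\label{eq:threshold}
\lambda_k=\min_{0<z<1}\psi(z)<1,\qquad \psi(z)=\frac{-\ln(1-z)}{kz^{k-1}}.
\end{equation}

The \emph{CU-process} runs conservative update on a sequence of edges. At time $t$, let $c_v(t)$ be the counter of $v$, let $c_e(t)=\min_{v\in e}c_v(t)$, and let $o_e(t)$ be the number of occurrences of $e$ so far. The \emph{additive error} is $\delta_e(t)=c_e(t)-o_e(t)$. An occurrence of $e$ raises $c_e$ by exactly one, and counters never decrease. Hence
\begin{equation}\label{eq:mono}
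\delta_e(t)\text{ is nondecreasing in }t.
\end{equation}

A \emph{path with $j$ steps from $e$} is a sequence of distinct edges $e=g_0,g_1,\dots,g_j$ in which consecutive edges intersect. Distances between edges refer to such paths.

\section{Order of the relative error}\label{sec:main}

Let $N\geq1$ be an integer. In the \emph{$N$-uniform model}, the stream consists of $Nm$ independent uniform edges. In the \emph{$N$-balanced model}, it is a uniformly random ordering of $N$ copies of each edge. All results below hold in both models. Let $\deN$ be the final additive error of $e$, and put
\[
\err_N(H)=\frac1{mN}\sum_{e\in E}\deN,\qquad d_e=\min(\ell(e),N).
\]
As in \cite[Section~7]{FK22}, $\err_N(H)$ is the average of the relative errors $\delta_e/o_e$ weighted by frequency. In the balanced model it is their plain average.

Our first result holds for an arbitrary hypergraph.

\begin{theorem}[error of a single key]\label{thm:single}
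Let $k\geq2$, and let $H$ have edges of size at most $k$ and degrees at most $\Delta$. There are constants $\gamma=\gamma(k)>0$ and $C=C(k,\Delta)$ such that, for every edge $e$ and every $N\geq1$,
\[
\gamma\sqrt{N\min(\ell(e),N)}\leq\EE\,\deN\leq C\sqrt{N\min(\ell(e),N)}.
\]
\end{theorem}

In the remaining statements, $H=H^k_{n,m}$ and $n\to\infty$. The load $\lambda=\lambda(n)$ stays in a fixed interval $[\lambda_-,\lambda_+]\subset(0,\infty)$, and $N=N(n)\geq1$ is arbitrary. The constants in $\Theta(\cdot)$ depend only on $k,\lambda_-,\lambda_+$. ``With high probability'' (w.h.p.) refers to the hypergraph and the stream together. We write $X=O_P(a_n)$ if $X/a_n$ is bounded in probability, and we set $\eps=\lambda_k-\lambda$ and $\eps_+=\max(\eps,0)$.

\begin{theorem}[levels determine the average error]\label{thm:levels}
For $k\geq2$, w.h.p.
\[
\err_N(H)=\Theta\Big(\frac1m\sum_{e\in E}\sqrt{d_e/N}\Big).
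\]
\end{theorem}

Evaluating this sum gives our main result.

\begin{theorem}[average error, $k\geq3$]\label{thm:main}
Let $k\geq3$ and suppose that $\sqrt n\,(|\eps|+N^{-2})\to\infty$. Then w.h.p.
\[
\err_N(H)=\Theta\big((1+N^2\eps_+)^{-1/4}\big).
\]
\end{theorem}

For fixed $\lambda<\lambda_k$, the average error is therefore $\Theta(N^{-1/2})$. By Markov's inequality, a random key has relative error $O_P(N^{-1/2})$ as $n,N\to\infty$, in place of the $o(1)$ of \cite[Theorem~2]{FK22}. More generally, in the range of the theorem, the error vanishes if and only if $N^2\eps_+\to\infty$.

The hypothesis excludes only the case where $|\eps|=O(n^{-1/2})$ and $N$ has order at least $n^{1/4}$. These loads form the scaling window of the core \cite{DM08}. Theorem~\ref{thm:levels} still applies there.

For graphs, the coefficient of $N^{-1/2}$ does not diverge at the threshold.

\begin{theorem}[average error, $k=2$]\label{thm:graphs}
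Let $k=2$, and let $\kappa$ be the number of edges in the core of $H$. Then w.h.p.\ $\err_N(H)=\Theta(N^{-1/2}+\kappa/m)$.
\end{theorem}

It is known that $\kappa=O_P(1)$ for fixed $\lambda<1/2$, and that $\kappa/m=\Theta((\lambda-1/2)^2)$ w.h.p.\ if $(\lambda-1/2)n^{1/3}\to\infty$ \cite{Luczak91,PW05}. In the latter range, the error is thus $\Theta(N^{-1/2}+(\lambda-1/2)^2)$.

Finally, we determine when all keys are estimated accurately at once.

\begin{theorem}[largest error]\label{thm:max}
Let $k\geq3$ and $\eps\sqrt n\to\infty$, and put $\Lambda=\eps^{-1/2}+\ln n$. Then w.h.p.
\[
\min\Big(1,\ \max_{e\in E}\deN/N\Big)=\Theta\Big(\min\big(1,\sqrt{\Lambda/N}\big)\Big).
\]
\end{theorem}

\section{Proofs of main results}\label{sec:proofs}

Section~\ref{sec:clocks} makes the arrivals of different edges independent. Sections~\ref{sec:upper} and~\ref{sec:lower} bound the error of one edge in an arbitrary hypergraph with edges of size at most $k$. The remaining subsections deduce the theorems. The letters $\gamma$ and $C$ denote small and large positive constants, which may change from line to line.

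\subsection{Independent clocks}\label{sec:clocks}

We let time be continuous and process an edge whenever its clock \emph{rings}. Different edges have independent clocks, of one of two kinds.
\begin{itemize}
\item A \emph{balanced clock} rings at $N$ independent uniform times in $[0,N]$. This realises the $N$-balanced model. We put $T=N$.
\item A \emph{Poisson clock} is a Poisson process of rate one. The first $Nm$ rings realise the $N$-uniform model. The time $t^*$ of the last of them has mean $N$ and is independent of the sequence of edges. We put $T=2N$.
\end{itemize}
By \eqref{eq:mono},
\begin{equation}\label{eq:sandwich}
\delta_e(N/2)\leq\deN\leq\delta_e(T).
\end{equation}
For Poisson clocks, the left inequality requires $t^*\geq N/2$ and the right one requires $t^*\leq 2N$. Each condition fails with probability at most $\ee^{-\gamma Nm}$.

Put $b_f(t)=o_f(t)-t$, and write $\EE_0$ for expectation under Poisson clocks. We use three standard facts.
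\begin{itemize}
\item[(C1)] There is an absolute constant $K\geq1$ such that $\EE\Phi\leq K^s\,\EE_0\Phi$ for balanced clocks, whenever $\Phi\geq0$ depends only on the rings of $s$ edges in an interval of length $N/2$ inside $[0,N]$. Indeed, on configurations with $j$ rings in that interval, a balanced clock has density $\PP(\mathrm{Poi}(N/2)=N-j)/\PP(\mathrm{Poi}(N)=N)$ with respect to a Poisson clock. This is bounded, by Stirling's formula.
\item[(C2)] If $\Omega$ is the oscillation (supremum minus infimum) of $b_f$ on an interval of length $u$, then $\EE_0\exp\big(\Omega/(C_0(\sqrt u+1))\big)\leq2$ for an absolute constant $C_0$. This follows from Doob's maximal inequality.
\item[(C3)] For both clocks, $\PP(b_f(N/2)\leq0)\geq\gamma$, and $\PP(b_f(N/2)\geq z\sqrt N)\geq\gamma\ee^{-Cz^2}$ for $0\leq z\leq\sqrt N/2$. These are the usual lower bounds for binomial and Poisson tails.
\end{itemize}

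\subsection{Upper bound for a single edge}\label{sec:upper}

Call $H$ \emph{$D$-degenerate} if every nonempty set of edges has a vertex lying in at least one and at most $D$ of them. Fix $B\geq2$. Let $p_j(e)$ be the number of paths with $j$ steps from $e$, and put
\[
W_e=\sum_{j\geq0}B^{-j}p_j(e)\geq1.
\]
There are at most $W_eB^j$ paths from $e$ with at most $j$ steps. An edge of level $0$ contains a leaf and has no error, so we consider positive levels.

\begin{lemma}\label{lem:upper}
Let $H$ be $D$-degenerate. There is $C=C(B,D)$ such that, for every edge $e$ with $d_e\geq1$ and every integer $y\geq d_e$, there is an event $\cB_{e,y}$ with the following properties. It is determined by the clocks within distance $Cy$ of $e$, its probability is at most $W_e\ee^{-y}$, and outside it $\delta_e(T)\leq C(\sqrt{Ny}+y)$.
\end{lemma}

\begin{proof}
Choose a vertex $\varphi(f)\in f$ in each edge $f$. A \emph{chain of length $q$} is a sequence of rings of edges $f_1,\dots,f_q$, at times $T\geq t_1>\dots>t_q$, such that $\varphi(f_{i-1})\in f_i$, where $f_0=e$.

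If $c_e(T)\geq q$, then there is a chain of length $q$. Indeed, the counter of $\varphi(e)$ reached $q$ at a ring of some edge $f_1\ni\varphi(e)$. Just before this ring, $c_{f_1}=q-1$, and we can iterate. We now choose $\varphi$ in two different ways.

\emph{Case $\ell(e)\leq N$.} For $f$ of finite level, let $\varphi(f)$ be a leaf of $(V,E_{\ell(f)})$. All other edges containing $\varphi(f)$ have smaller level than $f$. Thus, going backward in time, a chain follows a path $g_0,\dots,g_j$ from $e$ with $j\leq\ell(e)\leq y$.

Divide $[0,T]$ into two or four intervals of length $N/2$. Fix one of them, $I$, and fix a path. Let $G$ be the largest number of rings obtainable by cutting $I$ into $j+1$ consecutive intervals and counting on them the rings of $g_0,\dots,g_j$, in backward order of time. We claim that, for Poisson clocks and every integer $w\geq j$ with $w\geq 1$,
\begin{equation}\label{eq:lpp}
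\PP\big(G>N/2+4C_0(\sqrt{Nw}+w)\big)\leq\ee^{-w}.
\end{equation}
To see this, divide $I$ into $w$ pieces of length $u=N/(2w)$. Call a pair (edge of the path, piece) a \emph{cell}. The cells used by any way of cutting $I$ lie on a monotone staircase of $j+w\leq2w$ cells, and there are at most $4^w$ staircases. The count exceeds $N/2$ by at most the sum, over the staircase, of the oscillations of $b$ in the cells. These oscillations are independent. By (C2), some staircase has sum above $4C_0w(\sqrt u+1)$ with probability at most $4^w2^{2w}\ee^{-4w}\leq\ee^{-w}$. This proves \eqref{eq:lpp}.

Take $w=C_1y$ for a large integer $C_1=C_1(B)$. Let $\cB_{e,y}$ be the event that $o_e(T)<T-3\sqrt{Ny}$, or that the event in \eqref{eq:lpp} occurs for some $I$ and some path from $e$ with at most $\ell(e)$ steps. By Chernoff's bound and (C1), for either kind of clock,
\[
\PP(\cB_{e,y})\leq\tfrac12\ee^{-y}+4W_eB^yK^{y+1}\ee^{-C_1y}\leq W_e\ee^{-y}.
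\]
Outside this event, $c_e(T)\leq T+C(\sqrt{Ny}+y)$, which gives the bound on $\delta_e(T)$.

\emph{Case $\ell(e)>N$.} Now $y\geq N$. Repeatedly choose a vertex $v$ lying in at least one and at most $D$ of the remaining edges, set $\varphi(f)=v$ for these edges, and delete them. Along a chain, $\varphi(f_i)$ either equals $\varphi(f_{i-1})$ or was chosen strictly earlier. In the first case there are at most $D$ choices for $f_i$. The edges $f_i$ of the second kind, preceded by $e$, form a path. So there are at most $W_e(2BD)^q$ possible edge sequences for a chain of length $q$.

For either kind of clock, the expected number of chains with a given edge sequence is at most $T^q/q!$. Hence a chain of length $q$ exists with probability at most $W_e(4\ee BDN/q)^q$. For $q=\lceil4\ee^2BD\rceil y$ this is at most $W_e\ee^{-y}$. Let $\cB_{e,y}$ be the event that such a chain exists.
\end{proof}

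Let $Z_e$ be the number of integers $y\geq d_e$ for which $\cB_{e,y}$ occurs, with $Z_e=0$ if $d_e=0$. Some $y\leq d_e+Z_e$ is not counted. Since $d_e\leq N$, we get
\begin{equation}\label{eq:upper}
\delta_e(T)\leq C\sqrt N\,\big(\sqrt{d_e}+Z_e\big),\qquad\EE Z_e\leq W_e.
\end{equation}

\subsection{Lower bound for a single edge}\label{sec:lower}

The goal of this subsection is the following lemma. Here all constants depend only on $k$.

\begin{lemma}\label{lem:lower}
For every edge $e$ with $d_e\geq1$, there is an event $\cA_e$, determined by the clocks within distance $d_e$ of $e$, on which $\delta_e(N/2)\geq\gamma\sqrt{Nd_e}$, and such that
\[
\PP(\cA_e)\geq\max\big(\gamma,\ 1-C\ee^{-\gamma d_e}\big).
\]
\end{lemma}

If $\ell(f)\geq1$, then each vertex of $f$ lies in another edge of level at least $\ell(f)-1$. Fix one such edge for each vertex, and call these at most $k$ edges the \emph{successors} of $f$. Put $x_f(t)=c_f(t)-t=\delta_f(t)+b_f(t)$. The smallest counter of $f$ belongs to a successor. Together with \eqref{eq:mono}, this gives the two inequalities on which the proof rests:
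\begin{align}
x_f(t)&\geq\min\{x_g(t): g\text{ is a successor of }f\},\label{eq:succ}\\
x_f(s)&\leq x_f(t)-\big(b_f(t)-b_f(s)\big)\qquad(s\leq t).\label{eq:back}
\end{align}

We work backward in time from $x_e(N/2)$, keeping a set of edges whose values we can bound from above. Section~\ref{sec:escape} shows how to add new edges that are almost as low as the lowest edge in the set. Their independent fluctuations push the minimum further down, as quantified in Section~\ref{sec:gauss}. Since all values are zero at time $0$, the value $x_e(N/2)$ must be large.

\subsubsection{Leaving a finite set of edges}\label{sec:escape}

For a set $S$ of edges of positive level, let $\partial S$ be the set of their successors outside $S$.

\begin{lemma}\label{lem:escape}
Let $S\neq\emptyset$ be such a set, and put $\mu(s)=\min_{f\in S}x_f(s)$. Suppose that every $b_f$ with $f\in S\cup\partial S$ oscillates by at most $\omega$ on $[t-u,t]$, where $u>\omega$. Then at least one of the following holds:
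\begin{itemize}
\item[(a)] some $g\in\partial S$ satisfies $x_g(t-u)\leq\mu(t)+2\omega$;
\item[(b)] $\mu(t-u)\leq\mu(t)-(u-\omega)/|S|+3\omega+1$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:back}, $\mu(s)\leq\mu(s')+\omega$ whenever $s\leq s'$ lie in the interval. If $x_g(s)\leq\mu(s)$ for some $g\in\partial S$ and some $s$ in the interval, then (a) follows from this and \eqref{eq:back}.

Otherwise, \eqref{eq:succ} shows that at all times in the interval at least two edges of $S$ attain $\min_{f\in S}c_f$. This minimum increases by $\mu(t)-\mu(t-u)+u\geq u-\omega$ in total, in jumps of size one. At each jump, at least two edges of $S$ rise to the new minimum. One of them is not the ringing edge, so its additive error increases by one. Assign the jump to this edge.

Some edge $f$ is assigned at least $(u-\omega)/|S|$ jumps. If $s_1$ and $s_2$ are the first and last of them, then
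\[
\mu(s_2)-\mu(s_1)=x_f(s_2)-x_f(s_1)\geq(u-\omega)/|S|-1-\omega.
\]
On each of $[t-u,s_1]$ and $[s_2,t]$, the function $\mu$ loses at most $\omega$. This gives (b).
\end{proof}

\subsubsection{A Gaussian estimate}\label{sec:gauss}

For an array $Y=(Y(i,j))_{0\leq i<j\leq M}$, define
\[
\Psi(Y)=\max_{0=i_0<i_1<\dots<i_q=M}\ \sum_{a=1}^{q}Y(i_{a-1},i_a),
\]
where $q$ is arbitrary.

\begin{lemma}\label{lem:gauss}
Let $X^i$ and $\tilde X^i$, for $0\leq i<M$, be independent random walks with standard normal steps. Put $Y(i,j)=\max(X^i_{j-i},\tilde X^i_{j-i})$. For every $A>1$ there are $M\geq1$ and $\theta_0>0$ such that $\EE\,\ee^{-\theta_0\Psi(Y)}\leq A^{-2M}$.
\end{lemma}

\begin{proof}
Let $h<M$. Consider the $h$ sequences $0,a,a+h,a+2h,\dots,M$ with $1\leq a\leq h$, where the last step is shortened if necessary. Each $i\in[1..M-1]$ lies in exactly one of them. Adding the corresponding lower bounds for $\Psi(Y)$ gives
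\[
h\,\Psi(Y)\geq\sum_{a=1}^hY(0,a)+\sum_{i=1}^{M-1}Y\big(i,\min(i+h,M)\big).
\]
Fix $p\geq1$ and take $M>4^p$. Multiply this inequality by $\sqrt2/(8\sqrt h)$ and sum over $h\in\{4,4^2,\dots,4^p\}$. With $\theta_0=\sum_h\sqrt{2h}/8$, we obtain $\theta_0\Psi(Y)\geq\sum_{i=0}^{M-1}\xi_i$, where $\xi_i$ collects the terms $Y(i,\cdot)$. The $\xi_i$ are independent.

The laws of $\xi_0$ and of the last $4^p-1$ variables do not depend on $M$, and they have finite exponential moments. For every other $i$,
\[
\xi_i=\frac18F,\qquad F=\sum_h\frac{U_h+|V_h|}{\sqrt h},
\]
where $U=(X^i+\tilde X^i)/\sqrt2$ and $V=(X^i-\tilde X^i)/\sqrt2$ are independent standard walks. We have $\EE F=p\sqrt{2/\pi}$. As a function of the steps of $U$ and $V$, the variable $F$ has squared Lipschitz constant at most
\[
2\sum_{h,h'}\frac{\min(h,h')}{\sqrt{hh'}}=2\sum_{1\leq s,s'\leq p}2^{-|s-s'|}\leq6p.
\]
The Gaussian concentration inequality says that $\EE\,\ee^{\beta(F-\EE F)}\leq\ee^{\beta^2\sigma^2/2}$ for a $\sigma$-Lipschitz function $F$ of independent standard normal variables \cite[Theorem~5.5]{BLM13}. Therefore
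\[
\EE\,\ee^{-\xi_i}\leq\exp\Big(-\frac p8\sqrt{2/\pi}+\frac{3p}{64}\Big)\leq\ee^{-p/20}.
\]
It follows that $\EE\,\ee^{-\theta_0\Psi(Y)}\leq C_p\,\ee^{-pM/20}$, with $C_p$ independent of $M$. Choose $p>40\ln A$, and then $M$ large.
\end{proof}

\subsubsection{One block of time}

\begin{lemma}\label{lem:block}
There are constants $r,M,\theta,\tau_0>0$ with the following property. Let $\tau\geq\tau_0$, $t\geq M\tau$ and $\ell(e)\geq r$. Let $\Gamma$ be the set of edges reachable from $e$ in at most $r$ successor steps. Then there is a finite non-random family of triples $(f_\alpha,\Gamma_\alpha,\Phi_\alpha)$, where $f_\alpha\in\Gamma$, $\Gamma_\alpha\subseteq\Gamma$, and $\Phi_\alpha\geq0$ is a function of the rings of $\Gamma_\alpha$ in $(t-M\tau,t]$, such that
\begin{equation}\label{eq:block}
\ee^{-\theta x_e(t)/\sqrt\tau}\leq\sum_\alpha\Phi_\alpha\,\ee^{-\theta x_{f_\alpha}(t-M\tau)/\sqrt\tau}
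\end{equation}
for every realisation of the clocks, and
\begin{equation}\label{eq:weight}
\sum_\alpha K^{|\Gamma_\alpha|}\,\EE_0\Phi_\alpha\leq\ee^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Take $M$ and $\theta_0$ from Lemma~\ref{lem:gauss} with $A=2kK$. Choose an even integer $L$ so large that
\begin{equation}\label{eq:L}
2(1+ML)^{M+1}2^{-ML}\leq\ee^{-3}.
\end{equation}
Put $\theta=\theta_0L/2$, $Q=(1+ML)k^L$ and $r=1+ML+Q$. Then $|\Gamma|\leq k^{r+1}$. These constants are now fixed, and $\tau$ will be large in terms of them.

Write $t_i=t-i\tau$, $u=\tau^{3/4}$ and $\omega=\tau^{2/5}$. Call the clocks \emph{regular} if every $b_f$ with $f\in\Gamma$ oscillates by at most $\tau^{3/5}$ on $[t_M,t]$, and by at most $\omega$ on every subinterval of length $Qu$. Since $2/5>3/8$, (C2) and a union bound show that Poisson clocks are regular with probability tending to $1$ as $\tau\to\infty$.

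Suppose the clocks are regular. We try to construct sets $R_0=\{e\}$ and $R_{i+1}=R_i\cup P_i$, for $0\leq i<M$. Here $P_i$ is a sequence of $L$ distinct edges outside $R_i$; the first is a successor of an edge of $R_i$, and each later one is a successor of the previous one. Call any sequence $P=(P_0,\dots,P_{M-1})$ of this form a \emph{witness}. There are at most $((1+ML)k^L)^M$ witnesses. Put $\mu_i=\min_{f\in R_i}x_f(t_i)$.

Given $R_i$, start with $S=R_i$. Apply Lemma~\ref{lem:escape} successively to the intervals $[t_i-(a+1)u,\,t_i-au]$, for $a=0,\dots,Q-1$. Each time (a) holds, add the edge $g$ to $S$. If (a) fails, stop the whole construction. Throughout, $e\in S$, $|S|\leq r$, and all edges of $S$ are fewer than $r$ successor steps from $e$. So they have positive level, and $S\cup\partial S\subseteq\Gamma$. Also $Qu\leq\tau$ for large $\tau$. There are three cases.

\emph{Case 1: the clocks are regular and the construction never stops.} Fix $i$. Join each of the $Q$ added edges to an earlier member of $S$ of which it is a successor. This gives a forest rooted at $R_i$, with at most $k$ children per node. At most $|R_i|(k+\dots+k^{L-1})<Q$ added edges have depth less than $L$. Hence the forest contains a branch of $L$ added edges starting next to $R_i$. We take this branch as $P_i$.

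By \eqref{eq:back} and regularity, $\min_{f\in S}x_f(s)\leq\mu_i+\omega$ for $s\in[t_i-Qu,t_i]$. So each $g\in P_i$ satisfies $x_g(s)\leq\mu_i+3\omega$ at some time $s$ in this interval. For $j>i$ we have $g\in R_j$, and \eqref{eq:back} gives
\[
\mu_j\leq x_g(t_j)\leq\mu_i+4\omega-\big(b_g(t_i)-b_g(t_j)\big).
\]
For an arbitrary witness $P$, define
\[
Y_P(i,j)=\tau^{-1/2}\max_{g\in P_i}\big(b_g(t_i)-b_g(t_j)\big).
\]
For the witness just constructed, $\mu_i-\mu_j\geq\sqrt\tau\,Y_P(i,j)-4\omega$. Sum this along a sequence attaining $\Psi(Y_P)$. Since $\mu_0=x_e(t)$, some $f\in R_M$ satisfies
\[
x_e(t)\geq x_f(t_M)+\sqrt\tau\,\Psi(Y_P)-4M\omega.
\]
We have $\ee^{4\theta M\omega/\sqrt\tau}\leq2$ for large $\tau$. So this case is covered by including, for every witness $P$ and every $f$ in its set $R_M$, the triple $\big(f,\ \bigcup_iP_i,\ 2\ee^{-\theta\Psi(Y_P)}\big)$.

We bound the weight of these triples. Fix a witness $P$, and split each $P_i$ into $L/2$ pairs. For $1\leq a\leq L/2$, let $\Psi_a$ be defined like $\Psi(Y_P)$, but using only the $a$-th pair of each $P_i$. Then $\Psi(Y_P)\geq\Psi_a$ for all $a$, so $\theta\Psi(Y_P)\geq\theta_0\sum_a\Psi_a$. The $ML$ edges of $P$ are distinct. Hence, for Poisson clocks, the $\Psi_a$ are independent, with a common law that does not depend on $P$ or $t$.

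As $\tau\to\infty$, this law converges to that of $\Psi(Y)$ in Lemma~\ref{lem:gauss}, by the central limit theorem. The exponential moments converge too, because the normalised Poisson increments have bounded exponential moments of every fixed order. Thus $\EE_0\ee^{-\theta\Psi(Y_P)}\leq A^{-ML}+o(1)$. By \eqref{eq:L}, these triples contribute to \eqref{eq:weight} at most
\[
2(1+ML)^{M+1}(kK)^{ML}\big(A^{-ML}+o(1)\big)\leq\ee^{-3}+o(1).
\]

\emph{Case 2: the clocks are regular and the construction stops.} Then (b) holds at some stage. Using $e\in S$, \eqref{eq:back} and regularity, we find $f\in\Gamma$ with
\[
x_f(t_M)\leq x_e(t)+2\tau^{3/5}-(u-\omega)/r+3\omega+1\leq x_e(t)-\tau^{7/10}
\]
for large $\tau$. This case is covered by the triples $\big(f,\emptyset,\ee^{-\theta\tau^{1/5}}\big)$ with $f\in\Gamma$. They contribute $o(1)$.

\emph{Case 3: the clocks are not regular.} By \eqref{eq:back}, this case is covered by the triple $(e,\Gamma,\Phi)$ with
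\[
\Phi=\mathbf 1_{\text{not regular}}\ \ee^{-\theta(b_e(t)-b_e(t_M))/\sqrt\tau}.
\]
It contributes $o(1)$, by the Cauchy--Schwarz inequality.

All the $o(1)$ terms are uniform in $H$, $e$ and $t$. So \eqref{eq:weight} holds for $\tau\geq\tau_0$, with $\tau_0$ depending only on $k$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:lower}}

First suppose that $d_e\geq d_0$, for a large constant $d_0$. Put
\[
J=\Big\lfloor\frac{d_e}{\max(r,2M\tau_0)}\Big\rfloor,\qquad\tau=\frac N{2MJ}\geq\tau_0.
\]
Cut $[0,N/2]$ into $J$ blocks of length $M\tau$. Apply \eqref{eq:block} to $e$ on the last block, then to each $f_\alpha$ on the preceding block, and so on. Each application lowers the level by at most $r$, and $Jr\leq\ell(e)$, so all $J$ applications are allowed. Since $x_f(0)=0$ for all $f$, we obtain
\[
\ee^{-\theta x_e(N/2)/\sqrt\tau}\leq Z,
\]
where $Z$ is a sum of products $\Phi_{\alpha_1}\cdots\Phi_{\alpha_J}$ with one factor for each block. The variable $Z$ depends only on clocks within distance $Jr\leq d_e$ of $e$.

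For Poisson clocks, the factors of a product are independent. For balanced clocks, (C1) shows that the expectation of a product is at most $\prod_iK^{|\Gamma_{\alpha_i}|}$ times its Poisson expectation. In both cases, \eqref{eq:weight} gives $\EE Z\leq\ee^{-2J}$. Define
\[
\cA_e=\{Z\leq\ee^{-J}\}\cap\{b_e(N/2)\leq J\sqrt\tau/(2\theta)\}.
\]
Note that $J\sqrt\tau=\sqrt{NJ/(2M)}$ and $J\leq N$. By the inequalities of Markov and Bernstein, $\PP(\cA_e)\geq1-2\ee^{-\gamma J}$, which is at least $1/2$ if $d_0$ is large. On $\cA_e$,
\[
\delta_e(N/2)=x_e(N/2)-b_e(N/2)\geq J\sqrt\tau/(2\theta)\geq\gamma\sqrt{Nd_e}.
\]

For smaller $d_e$ we use a direct construction. Let $\mathcal F_e(z)$ be the event that $b_e(N/2)\leq0$ and that $b_g(N/2)\geq z\sqrt N$ for every successor $g$ of $e$. We have $x_g\geq b_g$. Hence \eqref{eq:succ} and (C3) give, for $0\leq z\leq\sqrt N/2$,
\begin{equation}\label{eq:simple}
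\delta_e(N/2)\geq z\sqrt N\ \text{ on }\mathcal F_e(z),\qquad\PP(\mathcal F_e(z))\geq\gamma\ee^{-Cz^2}.
\end{equation}
For $1\leq d_e<d_0$, take $\cA_e=\mathcal F_e(1/2)$ and adjust the constants. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:single}}

We may assume $\ell(e)\geq1$. The hypergraph is $\Delta$-degenerate, and $W_e\leq2$ for $B=2k\Delta$. So \eqref{eq:upper} gives $\EE\delta_e(T)\leq C\sqrt{Nd_e}$. In the balanced model, the theorem now follows from \eqref{eq:sandwich} and Lemma~\ref{lem:lower}.

In the uniform model, $\deN$ is independent of $t^*$, and $\PP(t^*\leq2N)\geq1/2$. Hence $\EE\deN\leq2\,\EE\delta_e(2N)$. For the lower bound, $\cA_e\cap\{t^*\geq N/2\}$ has probability at least $\gamma/2$ once $Nm$ exceeds a constant depending on $k$. If $Nm$ is below this constant, then with probability at least $m^{-Nm}$ the stream contains every edge except $e$, and in that case $\deN\geq1$. \hfill$\Box$

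\subsection{Proof of Theorem~\ref{thm:levels}}\label{sec:avg}

From now on, constants may depend on $k,\lambda_-,\lambda_+$. We use the \emph{independent model}, in which each of $m$ edges consists of $k$ independent uniform vertices, and degrees are counted with multiplicity. With probability bounded away from zero, there is no repeated edge and no repeated vertex within an edge. Conditioned on this, the hypergraph is $H^k_{n,m}$. So properties that hold w.h.p.\ in the independent model also hold w.h.p.\ for $H^k_{n,m}$.

For fixed $j$, the number of paths with $j$ steps and the number of edges of level $j$ both have variance $O(m)$ in this model. This is a standard consequence of the Efron--Stein inequality: resampling one edge affects only neighbourhoods of bounded radius, whose sizes have bounded moments.

\begin{lemma}\label{lem:good}
For suitable constants $B,D,\gamma$, w.h.p.\ $H$ is $D$-degenerate, satisfies $\sum_eW_e\leq3m$, and has at least $\gamma m$ edges of positive level.
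\end{lemma}

\begin{proof}
Let $D=ka$ for an integer $a\geq\max(2,\ee^3\lambda_+)$. If $H$ is not $D$-degenerate, then some $s\geq 1$ vertices contain at least $as$ edges. This has probability at most
\[
\sum_s\binom ns\binom m{as}(s/n)^{2as}\leq\sum_{s=1}^n(\ee^{-3}s/n)^s=o(1).
\]
The expected number of paths with $j$ steps is at most $m(k^2\lambda_+)^j$. Take $B=\max(2,2k^2\lambda_+)$. For fixed $j_0$, the terms with $j\leq j_0$ contribute at most $2m+o(m)$ to $\sum_eW_e$ w.h.p., and the other terms have expected sum at most $2^{-j_0}m$. Since $j_0$ is arbitrary, $\sum_eW_e\leq3m$ w.h.p. Finally, an edge has positive level with probability $(1-\ee^{-k\lambda})^k+o(1)$.
\end{proof}

Fix $H$ with the properties in Lemma~\ref{lem:good}, and fix a large integer $j_0$. The number of pairs of edges within any fixed distance is $O(m)$. So if one bounded variable is attached to each edge, determined by the clocks within a fixed distance of that edge, the sum of these variables is w.h.p.\ within $o(m)$ of its mean.

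Apply this to the indicators of $\cB_{e,y}$ for each $y\leq j_0$. W.h.p.\ they contribute at most $3m\sum_{y\geq1}\ee^{-y}+o(m)\leq2m$ to $\sum_eZ_e$. The indicators with $y>j_0$ have expected sum at most $2\ee^{-j_0}m$. As $j_0$ is arbitrary, $\sum_eZ_e\leq3m$ w.h.p. Since $\sum_e\sqrt{d_e}\geq\gamma m$, the upper bound follows from \eqref{eq:sandwich} and \eqref{eq:upper}.

For the lower bound, the same observation and Lemma~\ref{lem:lower} give w.h.p.
\[
\sum_{1\leq d_e\leq j_0}\sqrt{d_e}\,\mathbf 1_{\cA_e}\geq\gamma\sum_{d_e\leq j_0}\sqrt{d_e}-o(m).
\]
By Markov's inequality applied to the complementary events, with probability at least $1-2C\ee^{-\gamma j_0}$ we also have
\[
\sum_{d_e>j_0}\sqrt{d_e}\,\mathbf 1_{\cA_e}\geq\frac12\sum_{d_e>j_0}\sqrt{d_e}.
\]
The constant $\gamma$ does not depend on $j_0$, and $j_0$ is arbitrary. Hence w.h.p.\ $\sum_e\delta_e(N/2)\geq\gamma\sqrt N\sum_e\sqrt{d_e}$, and \eqref{eq:sandwich} completes the proof. \hfill$\Box$

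\subsection{Proof of Theorem~\ref{thm:main}}

Let $k\geq3$. In the variable $w=\ln z$, the function in \eqref{eq:threshold} satisfies
\[
\ln\psi=\ln\sum_{j\geq1}\frac{\ee^{jw}}j-(k-1)w-\ln k.
\]
This has positive second derivative and tends to infinity at both ends of $(-\infty,0)$. So $\psi$ has a unique minimiser $z_*$, and $\psi''(z_*)>0$. Put $y_*=z_*^k$, and define
\[
F_\lambda(y)=kz^{k-1}\big(z-1+\ee^{-k\lambda z^{k-1}}\big),\qquad z=y^{1/k}.
\]
For $z<1$, the bracket equals $\ee^{-k\lambda z^{k-1}}-\ee^{-k\psi(z)z^{k-1}}$. Consequently, for fixed $\eta\in(0,y_*)$ and uniformly in $y\in[\eta,1]$,
\begin{equation}\label{eq:F}
F_{\lambda_k}(y)=\Theta\big((y-y_*)^2\big),\qquad-\partial_\lambda F_\lambda(y)=\Theta(1).
\end{equation}

We work in the independent model, and perform each round of peeling one edge at a time. At the start of a round we list the leaves, and we then remove their edges in turn.

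\begin{lemma}\label{lem:leaves}
Fix $\eta>0$. When $ym$ edges remain, the number of leaves is $mF_\lambda(y)+O_P(\sqrt n)$, uniformly over all $y\geq\eta$ reached by the process.
\end{lemma}

\begin{proof}
We follow the construction of \cite{JL07}. Throw $km$ balls independently into $n$ bins. The edges are given by an independent uniform partition of the balls into groups of size $k$, which we expose gradually. Give the balls independent exponential lifetimes of mean one. To remove an edge, first remove the chosen ball, which is alone in its bin. Then let time run until $k-1$ of the remaining balls expire, and remove them as its partners. By lack of memory, the partners have the correct distribution.

Let $\sigma_i$ be the time at which $i$ edges have been removed. It is a sum of independent exponential variables with rates $k(m-j)-a$, for $0\leq j<i$ and $1\leq a<k$. (If peeling stops, continue this sum with fresh variables.) With $y=1-i/m\geq\eta$, Kolmogorov's inequality gives, uniformly,
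\begin{equation}\label{eq:sigma}
\ee^{-\sigma_i}=y^{(k-1)/k}+O_P(n^{-1/2}).
\end{equation}

For $p\in(0,1]$, call a ball \emph{$p$-alive} if its lifetime exceeds $-\ln p$. Let $h(p)$ count the $p$-alive balls that share their bin with another $p$-alive ball. By the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality, there are $kmp+O_P(\sqrt n)$ $p$-alive balls, uniformly in $p$.

Moreover, the number of bins containing exactly one of the $j$ longest-lived balls is $j\ee^{-j/n}+O_P(\sqrt n)$, uniformly in $j\leq km$. To see this, generate the bins of these balls, in order, by $n$ independent Poisson processes of rate one. The $j$-th arrival occurs at time $j/n+O_P(n^{-1/2})$, uniformly. Then apply the DKW inequality to the first and to the second arrival times of the bins. It follows that, uniformly in $p$,
\begin{equation}\label{eq:h}
h(p)=kmp\,(1-\ee^{-k\lambda p})+O_P(\sqrt n).
\end{equation}

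A ball removed before its expiry was the last remaining ball in its bin. Hence the bins with at least two remaining balls are exactly the bins with at least two unexpired balls, and they have the same contents. The number of leaves is therefore $k(m-i)-h(\ee^{-\sigma_i})$. Substituting \eqref{eq:sigma} and \eqref{eq:h} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:depth}
The following statements hold w.h.p.
\begin{itemize}
\item[(i)] If $\eps\sqrt n\to\infty$, then $|E_{\lceil C/\sqrt\eps\rceil+j}|\leq(1-\frac1{2k})^jm$ for all $j\geq0$.
\item[(ii)] If $\eps\leq\eps'\leq1$ and $\eps'\sqrt n\to\infty$, then at least $\gamma m$ edges have level at least $\gamma/\sqrt{\eps'}$.
\item[(iii)] If $\eps\sqrt n\to-\infty$, then at least $\gamma m$ edges have infinite level.
\end{itemize}
\end{lemma}

\begin{proof}
We first choose $\eta$. If $s$ edges cover at most $(k-5/4)s$ vertices, then at least $5s/4$ of their $ks$ balls fall into a bin occupied by an earlier one. For $s\leq n/k$, the probability that some $s$ edges do this is at most
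\[
\binom ms2^{ks}(ks/n)^{5s/4}\leq\big(C(s/n)^{1/4}\big)^s.
\]
For a small constant $\eta<y_*$, the sum over $1\leq s\leq\eta m$ is $o(1)$. So w.h.p.\ every set of $s\leq\eta m$ edges has at least $2(k-5/4)s-ks\geq s/2$ leaves. Note also that a round starting with $q$ leaves removes between $q/k$ and $q$ edges.

(i) By Lemma~\ref{lem:leaves} and \eqref{eq:F}, w.h.p.\ every round starting at $y\geq\eta$ lowers $y$ by at least $\gamma(\eps+(y-y_*)^2)$. Thus $O(1/\sqrt\eps)$ rounds start with $|y-y_*|\leq\sqrt\eps$. For each $s\geq0$ with $2^s\sqrt\eps\leq1$, at most $O(2^{-s}/\sqrt\eps)$ rounds start at $y\geq\eta$ with $2^s\sqrt\eps<|y-y_*|\leq2^{s+1}\sqrt\eps$. Hence $y<\eta$ after $O(1/\sqrt\eps)$ rounds. Each later round removes at least a fraction $1/(2k)$ of the remaining edges.

(ii) If $\eps'$ exceeds a small constant, the claim follows from Lemma~\ref{lem:good}. So let $\eps'$ be small. W.h.p.\ the number of leaves is at most $C_1m(\eps'+(y-y_*)^2)$ whenever $y\geq\eta$, for a constant $C_1$. If peeling stops with $y>y_*$, we are done.

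Otherwise, consider the first moment at which $y\leq y_*$. Every edge still to be removed in the current round contains a leaf. So this round ends with $y\geq y_*-3C_1\eps'\geq y_*-\sqrt{\eps'}/2$. As long as $y\geq y_*-\sqrt{\eps'}$, each further round lowers $y$ by at most $2C_1\eps'$. After $\lfloor1/(4C_1\sqrt{\eps'})\rfloor$ further rounds, we still have $y\geq y_*-\sqrt{\eps'}\geq\eta$.

(iii) By \eqref{eq:F}, $F_\lambda(y_*)\leq-\gamma|\eps|$. If the process reached $y\leq y_*$, Lemma~\ref{lem:leaves} would give a negative number of leaves. So w.h.p.\ it stops earlier.
\end{proof}

We now evaluate $\bar s=\frac1m\sum_e\sqrt{d_e/N}$, which is always at most $1$. By passing to subsequences, we may assume one of two cases.

If $\eps\sqrt n\to-\infty$, then $\bar s=\Theta(1)$ w.h.p.\ by (iii), as required.

In the other case, $\eps'=\max(\eps,N^{-2})$ satisfies $\eps'\sqrt n\to\infty$. Since $1/\sqrt{\eps'}\leq N$, (ii) gives $\bar s\geq\gamma(N^2\eps')^{-1/4}$ w.h.p. If $\eps\leq N^{-2}$, this matches the bound $\bar s\leq1$. If $\eps>N^{-2}$, then by (i) the average level is $O(1/\sqrt\eps)$ w.h.p., and Jensen's inequality gives $\bar s\leq C(N^2\eps)^{-1/4}$. Finally, $N^2\eps'=\Theta(1+N^2\eps_+)$. Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:levels}. \hfill$\Box$

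\subsection{Proof of Theorem~\ref{thm:graphs}}

Core edges contribute exactly $\kappa$ to $\sum_e\sqrt{d_e/N}$, and w.h.p.\ the whole sum is at least $\gamma m/\sqrt N$. By Theorem~\ref{thm:levels}, it suffices to show that $\sum_{\ell(e)<\infty}\sqrt{\ell(e)}\leq Cm$ w.h.p. We work in the independent model.

Suppose that $e$ has finite level. By induction on the level, deleting $e$ leaves a tree component that contains exactly one endpoint of $e$ and, when rooted there, has height at least $\ell(e)$. The expected number of pairs (edge, tree component cut off by that edge) in which the tree has $s$ vertices is
\[
\binom nss^{s-1}(n-s)\,(m)_s\Big(\frac2{n^2}\Big)^s\Big(1-\frac sn\Big)^{2(m-s)}
=\frac{n-s}s\cdot\frac{(n)_s}{(n-s/2)^s}\cdot\PP\big(\mathrm{Bin}(m,q)=s\big).
\]
Here $(n)_s$ is a falling factorial and $q=1-(1-s/n)^2$. The middle factor is at most $\ee$, since $(n)_s\leq(n-(s-1)/2)^s$. By Stirling's formula, the last factor is at most $C/\sqrt{\min(s,m-s+1)}$.

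All rooted labelled trees on $s$ vertices have the same weight in this count, and their mean height is $O(\sqrt s)$ \cite{RS67}. By Jensen's inequality,
\[
\EE\sum_{\ell(e)<\infty}\ell(e)^{3/4}\leq C\sum_{s=1}^m\frac ns\cdot\frac{s^{3/8}}{\sqrt{\min(s,m-s+1)}}\leq Cm.
\]
For fixed $j_0$, the sum of $\sqrt{\ell(e)}$ over levels at most $j_0$ is concentrated (Section~\ref{sec:avg}), so it is at most $Cm+o(m)$ w.h.p. The sum over larger finite levels has expectation at most $Cj_0^{-1/4}m$. As $j_0$ is arbitrary, the claim follows. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:max}}

By Lemma~\ref{lem:depth}(i), w.h.p.\ all levels are at most $y=\lceil C\Lambda\rceil$, and we may assume $y\geq2\ln n$. By Lemmas~\ref{lem:upper} and~\ref{lem:good}, some $\cB_{e,y}$ occurs with probability at most $3m/n^2+o(1)$. So w.h.p.\ $\max_e\deN\leq C(\sqrt{N\Lambda}+\Lambda)$, which gives the upper bound.

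The maximum is at least the average. Hence Theorem~\ref{thm:main} gives the lower bound with $\eps^{-1/2}$ in place of $\Lambda$, and it remains to prove it with $\ln n$ in place of $\Lambda$.

W.h.p.\ all degrees are at most $\ln n$. We can then greedily select $n^{2/3}$ edges of positive level at mutual distance at least $3$. The events $\mathcal F_e(z)$ for these edges are independent. Take $z=\gamma\sqrt{\min(N,\ln n)}$ with $\gamma$ small. By \eqref{eq:simple}, each event has probability at least $\gamma n^{-1/2}$. So w.h.p.\ one of them occurs, and then $\deN\geq\gamma\sqrt{N\min(N,\ln n)}$ by \eqref{eq:sandwich}. \hfill$\Box$

\section{Concluding remarks}

For equally frequent keys, the error of conservative update depends on the speed of peeling as well as on its success. Below the threshold, for $k\geq3$, a small average relative error $\rho$ requires of the order of $\rho^{-2}(\lambda_k-\lambda)^{-1/2}$ occurrences per key. Theorem~\ref{thm:single} assumes nothing about how the hypergraph was generated, and it allows edges of different sizes. It therefore also applies to the variable numbers of hash functions proposed in \cite{FK23}, with a lower bound that is independent of the degrees.

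Our results give orders of magnitude, not leading constants, and the constant in our lower bound is very small. We have not proved that $\sqrt N\,\err_N$ converges for fixed $\lambda<\lambda_k$, or that $\err_N$ converges for fixed $\lambda>\lambda_k$, as $n,N\to\infty$. These limits remain open, as does the extension to skewed distributions of keys.

\end{document}
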